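# Statistics in 3d gravity from all two-bridge knots and links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knots and links fragmented by Wilson lines give wormhole contributions to the statistics of OPE coefficients. These have so far been evaluated one topology at a time. We sum them over all two-bridge knots and links. For every $c\ge25$ and all weights above the black hole threshold, we prove that the sums converge absolutely for the variance, the two-point non-Gaussianity, the pillow contraction and the $6j$-contraction. The total correction to the variance is exponentially small when one operator is heavy, and the four-point non-Gaussianities obey an exact sum rule. Both results rest on a quantum McShane–Mirzakhani identity for the four-punctured sphere, which we derive by differentiating the hexagon identity with respect to an external weight.

## 1 Introduction

Wormholes in AdS$_3$ gravity compute statistical moments of CFT$_2$ data [1, 2], and Virasoro TQFT (VTQFT) gives their amplitudes at finite central charge [3, 4]. Chandra [5] built such wormholes by attaching Wilson lines to knots and links, a construction he called fragmentation, and evaluated them for diagrams with up to five crossings. Belin, Collier, Eberhardt, Liska and Post [6] then showed which infinite families of topologies are required by crossing symmetry and typicality. Individual knot amplitudes have been continued to de Sitter space [7]. Convergence has been proved for related state integrals on a fixed manifold [8].

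These developments leave open whether the sum over topologies exists. The most basic family is the orbit of the identity block under the mapping class group of the four-punctured sphere. This is the conformal block Farey tail of [9], and it was proposed as a formula for the variance in [5, 10]. Its torus analogue needs regularisation [11]. In the four-point case each term is itself a multiple integral that can diverge on the real contour, and the number of terms grows exponentially with the crossing number. We are not aware of a proof that this sum converges at any central charge in the VTQFT range $c\geq 25$.

In this paper we prove convergence throughout that range and evaluate a weighted version of the sum exactly. The main tool is an operator version of the identity of McShane [12] and Mirzakhani [13], which we have not found in the literature. Several ingredients have classical or earlier counterparts:

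- The bookkeeping on the Farey tree follows Bowditch's proof of McShane's identity [14].
- Section 3.4 plays the role of the Birman–Series theorem [15].
- Our summand is built from the function that appears in the deformed Mirzakhani recursion of the Virasoro minimal string [16].

### 1.1 Summary of results

We write $c=1+6Q^2$ with $Q=b+b^{-1}$ and $0<b\le1$. Weights are $\Delta=Q^2/4+P^2$, and all external momenta are real and positive. We use the following notation.

- Cardy measure: $d\mu(P)=\rho_0(P)dP$, with $\rho_0(P)=4\sqrt2\sinh(2\pi bP)\sinh(2\pi P/b)$.
- Liouville structure constants: $C_{ijk}$.
- A bar on a momentum denotes the right-mover, and a star denotes complex conjugation.
- $A\lesssim B$ means $A\le C_\epsilon e^{\epsilon U}B$ for every $\epsilon>0$, where $U$ is the sum of $|\mathrm{Re}\,P|$ over the variable momenta. Constants may depend on $b$ and on the external momenta $P_1,\dots,P_4$.

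Two-bridge knots and links are labelled by a slope $r=p/q$ in lowest terms. They are knots for odd $q$ and two-component links for even $q$. Section 2 defines the chiral amplitudes $Z_r(P_a)$ and $K_r(P_a,P_{a'})$ of their fragmentations by one and two Wilson lines. The theorems below are statements about these integrals. Their gravitational reading uses the VTQFT rules, as in [5].

**Variance $\overline{|c_{13a}|^2}$ and two-point non-Gaussianity $\overline{c_{11a}c^*_{33a}}$**

The unknot has $Z_0=1$, and $r=\pm\frac12$ is the Hopf link.

**Theorem 1.** *Every $Z_r$ is finite, and*

$$\sum_{|r|\le 1/2,\ q\ge3}|Z_r(P_a)|^2\lesssim e^{-2\pi\lambda P_a},\qquad \lambda=\min\Big(\frac{2Q}{3},\frac1b\Big).\tag{1.1}$$

Both statistics therefore converge absolutely. For fixed $\mathcal O_1,\mathcal O_3$ and any $\lambda'<\lambda$, the sum over all two-bridge knots gives

$$\overline{|c_{13a}|^2}\supset C_{13a}\bar C_{13a}\Big[1+O\big(e^{-\pi\lambda'(P_a+\bar P_a)}\big)\Big].\tag{1.2}$$

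**The pillow contraction and the $6j$-contraction**

For $j=2,3,4$ define

$$R_j(P)=1-\frac{2}{P_1}\int_0^\infty dt\,\frac{\sin(4\pi tP_1)\cos(4\pi tP_j)\sin(4\pi tP)}{\sinh(2\pi bt)\sinh(2\pi t/b)}.\tag{1.3}$$

This function decreases from $1$ to $0$ on $P\geq 0$. Let $j(r)=2,3,4$ according as $(p,q)\equiv(1,0),(1,1),(0,1)$ mod 2.

**Theorem 2.** *(a) $\sum_{0\le r<2}|K_r(P_a,P_{a'})|^2<\infty$ for all $P_a,P_{a'}\geq 0$.*

*(b) Let $\mathcal O_1,\dots,\mathcal O_4$ be scalars, and let $\mathcal O_a$ have integer spin $\ell_a=P_a^2-\bar P_a^2$. Then*

$$\sum_{0\le r<2}\int_0^\infty d\mu(P')\,R_{j(r)}(P')\,K_r(P_a,P')K_r(\bar P_a,P')^*=\delta_{\ell_a,0}\,\frac{2P_a\big(1-R_2(P_a)\big)}{\rho_0(P_a)} .\tag{1.4}$$

**A quantum McShane identity**

Let $\hat P_r$ be the operator on four-point conformal blocks that measures the momentum in the channel of slope $r$.

**Theorem 3.** *In the strong operator topology,*

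$$\sum_{r\in\mathbb Q\cup\{\infty\}}R_{j(r)}(\hat P_r)=\mathbb 1 .\tag{1.5}$$

We prove the theorems in reverse order, in sections 3, 4 and 5. The only inputs are standard properties of the $6j$-symbol and the double sine function, stated in section 2.1 and Appendix A.

## 2 Fragmentations of two-bridge knots and links

### 2.1 Channels and slopes

In any channel, the space of four-point blocks is $\mathcal H=L^2(\mathbb R_+,d\mu)$. All kernels are taken with respect to $d\mu$. For $\{j,k,l\}=\{2,3,4\}$, let $F_{jk}$ be the operator whose kernel is the Racah–Wigner $6j$-symbol

$$F_{jk}(P,P')=\begin{Bmatrix}P_1&P_j&P\\P_l&P_k&P'\end{Bmatrix},$$

and let $\tau=e^{i\pi\hat P^2}$ be the half twist. The $F_{jk}$ are real and unitary. Idempotency and the hexagon identity read [17, 18, 19]

$$F_{jk}F_{kj}=\mathbb 1,\qquad F_{jk}\,\tau\,F_{kl}\,\tau\,F_{lj}\,\tau=\omega\,\mathbb 1,\qquad \omega=e^{i\pi(Q^2/4+\sum_iP_i^2)}.\tag{2.1}$$

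Channels are labelled by $r\in\mathbb Q\cup\{\infty\}$, and in channel $r$ leg 1 fuses with leg $j(r)$. Let $Sz=-1/z$ and $Tz=z+1$. For $\gamma\in PSL(2,\mathbb Z)$ define unitary operators by

$$U_1=\mathbb 1,\qquad U_{\gamma T}=U_\gamma\tau,\qquad U_{\gamma S}=U_\gamma F_{j(\gamma\infty)\,j(\gamma0)} .$$

The identities (2.1) are the relations $S^2=(ST)^3=1$, so $U_\gamma$ is well defined up to a power of $\omega$. The operator $\hat P_r=U_\gamma\hat PU_\gamma^{-1}$ then depends only on $r=\gamma\infty$.

We will use two symmetries.

- *Change of frame.* Conjugating by $U_\gamma$ reproduces the same structure with the labels $2,3,4$ permuted. All our estimates hold for each of the six labellings, which we usually suppress.
- *Mirror symmetry.* Complex conjugation fixes $F_{jk}$ and inverts $\tau$, so it sends $r\to-r$.

### 2.2 The amplitudes

Take two balls, each containing a trivalent tree with four legs, and glue them by $\gamma$. The legs close up into the two-bridge knot or link of slope $r=\gamma\infty$. The two internal edges are Wilson lines $a$ and $a'$ that fragment it. The VTQFT amplitude is the kernel of $U_\gamma$.

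To write it out, set $r_0=r$, let $n_i$ be the integer nearest to $r_i$ with ties rounded toward zero, and put $r_{i+1}=1/(n_i-r_i)$. This terminates at some $r_m=n_m$. We write $r=[n_0;n_1,\dots,n_m]$, and note that $|r_i|\geq 2$ and $|n_i|\ge2$ for $i\ge1$. Taking $\gamma=T^{n_0}S\cdots T^{n_m}S$ gives

$$K_r(P,P')=e^{i\pi n_0P^2}\int\prod_{i=1}^m d\mu(w_i)\,e^{i\pi n_iw_i^2}\ \prod_{i=0}^{m}F_{j_{i-1}j_i}(w_i,w_{i+1}).\tag{2.2}$$

Here $w_0=P$, $w_{m+1}=P'$, $j_{-1}=2$ and $j_i=j([n_0;n_1,\dots,n_i])$. Another choice of $\gamma$ multiplies $K_r$ by a constant phase and a power of $e^{i\pi P'^2}$.

Up to a spin-dependent phase, the four-boundary wormhole has

$$Z_{\rm grav}=\mathcal N\bar{\mathcal N}\,K_r(P_a,P_{a'})K_r(\bar P_a,\bar P_{a'})^*,\qquad \mathcal N=\sqrt{C_{12a}C_{34a}C_{1ja'}C_{kla'}},\tag{2.3}$$

where $j=j(r)$ and the second factor uses right-moving external momenta. Even $q$ gives the pillow contraction and odd $q$ the $6j$-contraction. For integer $\ell_a$ the amplitude is periodic under $r\to r+2$.

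For a single Wilson line, set $P_2=P_1$ and $P_4=P_3$, and let the line in channel $\infty$ be the identity. Its fusion replaces the first $6j$-symbol by 1. For $|r|\le\frac12$ we obtain

$$Z_r(P_a)=\int\prod_{i=1}^m d\mu(w_i)\,e^{i\pi n_iw_i^2}\,F_{j_{i-1}j_i}(w_i,w_{i+1}),\qquad w_{m+1}=P_a .\tag{2.4}$$

The two-boundary wormhole is given by the analogue of (2.3), with $\mathcal N=C_{13a}$ for odd $q$ and $\mathcal N=\sqrt{C_{11a}C_{33a}}$ for even $q$. Up to mirror image, the first cases are those evaluated in [4, 5]:

| | Hopf | trefoil | Solomon | cinquefoil | figure-eight | three-twist | Whitehead |
|---|---|---|---|---|---|---|---|
| $n_1,\dots,n_m$ | $2$ | $3$ | $4$ | $5$ | $2,-2$ | $3,-2$ | $3,3$ |
| $-r$ | $1/2$ | $1/3$ | $1/4$ | $1/5$ | $2/5$ | $2/7$ | $3/8$ |

### 2.3 The integration contours

**Lemma 1.** *$F_{jk}(P,P')$ is even in each variable and holomorphic for $|\mathrm{Im}\,P|,|\mathrm{Im}\,P'|<Q/2$. On closed substrips, for $u,u'\ge0$,*

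$$|F_{jk}(u+i\sigma,u'+i\sigma')|\lesssim \exp\big[-\pi Q(u+u')+2\pi(|\sigma|u'+|\sigma'|u)\big].$$

The proof is in Appendix B.1.

Let $\mathcal C_\pm(\sigma)$ be the contour that runs straight from $0$ to $\sigma(1\pm i)$ and then horizontally to the right. If $n_*\sigma>\kappa$, then for all $n\ge n_*$,

$$\int_{\mathcal C_\pm(\sigma)}|d\mu(w)|\,\big|e^{\pm i\pi nw^2}\big|\,e^{-2\pi(Q-\kappa)\mathrm{Re}\,w}\le C\,n^{-3/2}.\tag{2.5}$$

Indeed, with $u=\mathrm{Re}\,w$, the integrand is $O(u^2e^{-2\pi nu^2})$ on the diagonal piece and $O(e^{-2\pi(n\sigma-\kappa)u})$ on the horizontal piece.

We integrate $w_i$ over $\mathcal C_{\mathrm{sgn}\,n_i}(\sigma_i)$, with $0<\sigma_i<Q/2$. By Lemma 1 and (2.5), the integrals converge absolutely whenever

$$|n_i|\sigma_i>\sigma_{i-1}+\sigma_{i+1},\qquad i=1,\dots,m .\tag{2.6}$$

For $K_r$, the end values $\sigma_0$ and $\sigma_{m+1}$ are upper bounds for $|\mathrm{Im}\,P|$ and $|\mathrm{Im}\,P'|$. For $Z_r$ we take $\sigma_{m+1}=0$ and $\sigma_0=Q/2$, which accounts for the missing $6j$-symbol. Since $|n_i|\ge2$, condition (2.6) is solved, for small $\delta>0$, by

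$$\sigma_i=\sigma_0+\frac{i}{m+1}(\sigma_{m+1}-\sigma_0)+\delta\, i(m+1-i).\tag{2.7}$$

So every $Z_r$ is finite. Every $K_r$ is even and holomorphic in the domain of Lemma 1, with at most exponential growth on closed substrips.

These contours are justified by a *regulator argument* that we will use again. Insert $e^{-\epsilon w_i^2}$ in each integral. All other factors grow at most exponentially, so the contours can now be moved freely, in particular to the real axis. On $\mathcal C_\pm$ the regulator has modulus at most 1, so it can be removed by dominated convergence. Hence the result is independent of the heights $\sigma_i$. Since $e^{-\epsilon\hat P^2}\to\mathbb 1$ strongly, $K_r$ is the kernel of $U_\gamma$.

## 3 A quantum McShane identity

Classically, the identity divides the boundary geodesic labelled 1 into gaps, one for each channel. Position along that geodesic is conjugate to its length. This suggests studying the derivative

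$$\nabla=\frac{1}{4\pi iP_1}\frac{\partial}{\partial P_1}.$$

### 3.1 Differentiating the hexagon identity

Let $\xi$ be the sum of three independent random variables. Two have densities $\frac{\pi\beta}{2}\mathrm{sech}^2(\pi\beta x)$ with $\beta=b$ and $\beta=1/b$, and the third is uniform on $[-P_1,P_1]$. Put $h(x)=\Pr(\xi>x)$ and

$$D_j(P)=h(P+P_j),\qquad B_j(P)=h(P-P_j)-h(P+P_j).$$

Both functions are positive, and by (A.5),

$$R_j=B_j+2D_j=\Pr\big(|\xi+P_j|>P\big).\tag{3.1}$$

We abbreviate the operator $R_{j(r)}(\hat P_r)$ as $R[r]$, and likewise for $B[r]$ and $D[r]$.

The Ponsot–Teschner formula (A.2) factorises the fusion kernel as $F_{jk}=V_{jk}\,\mathsf m\,V_{kj}^{T}$. Here $V_{jk}:L^2(\mathbb R,dx)\to\mathcal H$ is unitary and $\mathsf m(x)$ is a phase. The momentum $P_1$ enters only through multiplication by phases, whose first two $P_1$-derivatives are bounded, so $F_{jk}$ is differentiable in norm. By (A.6),

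$$\nabla V_{jk}=-\tfrac12B_jV_{jk},\qquad \nabla\log\mathsf m=\tfrac12-h(x).$$

It follows that

$$M_{jk}\equiv\tfrac12-(\nabla F_{jk})F_{jk}^{-1}=\tfrac12B_j+N_{jk}+\tfrac12F_{jk}B_kF_{jk}^{-1},\qquad N_{jk}=V_{jk}\,h\,V_{jk}^{-1}\ge0 .\tag{3.2}$$

This positivity drives everything that follows.

A *Farey arc* is an open arc $I=\gamma\cdot(0,\infty)$ of the circle $\mathbb R\cup\{\infty\}$. It determines $\gamma$ uniquely. Let $M(I)$ and $N(I)$ be the conjugates of $M_{jk}$ and $N_{jk}$ by $U_\gamma$, where $(j,k)=(j(\gamma\infty),j(\gamma0))$.

Now apply $\nabla$ to (2.1), using $\nabla\tau=0$ and $\nabla\log\omega=\frac12$. This gives

$$M(I_\gamma)+M(I_{\gamma S})=\mathbb 1,\qquad M(I_\gamma)+M(I_{\gamma ST})+M(I_{\gamma STST})=\mathbb 1,$$

where $I_\gamma=\gamma\cdot(0,\infty)$. The first relation involves the two arcs cut out by a Farey edge, and the second the three arcs cut out by a Farey triangle. Thus $M$ is additive when an arc $(r,r')$ is split at its Farey mediant $r''$. In terms of $N$,

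$$N(r,r')=N(r,r'')+B[r'']+N(r'',r').\tag{3.3}$$

Also, $\nabla F_{jk}$ is purely imaginary, so complex conjugation sends $N(I)$ to $N(-I)$.

### 3.2 Long twists

The operator $N_{jk}$ has an explicit kernel, which we analyse in Appendix B.2. Define

$$X=N(0,\infty)-N(2,\infty)=N_{24}-\tau^2N_{24}\tau^{-2}.$$

**Lemma 2.** *(a) As $n\to+\infty$, $\tau^nN_{jk}\tau^{-n}\to D_j(\hat P)$ weakly.*

*(b) $X$ has a kernel that is even in each variable, and holomorphic with at most exponential growth for $|\mathrm{Im}\,P|,|\mathrm{Im}\,P'|\le b/4$. For $P=u+i\sigma$ with $u\ge0$ and $\sigma_-=\max(-\sigma,0)$,*

$$|X(P,P^*)|\lesssim e^{-2\pi Qu+12\pi\sigma_-u}.$$

*(c) If $P,P'>0$ and $P^2-P'^2\in\mathbb Z$, then $X(P,P')=0$ unless $P=P'$, and $X(P,P)=2P(1-R_2(P))/\rho_0(P)$.*

By (3.3), part (a) and the two symmetries, $N(I)$ decreases to $D[r]$ as $I$ shrinks onto an endpoint $r$ from either side. Therefore

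$$E(r,r')=N(r,r')-D[r]-D[r']$$

is a positive operator, and it tends to zero as the arc shrinks onto an endpoint. It satisfies

$$E(r,r')=E(r,r'')+R[r'']+E(r'',r').$$

The values of $E$ on two complementary arcs, together with $R$ at their two endpoints, add up to $\mathbb 1$.

For $f\in\mathcal H$, set

$$\nu_f(I)=\langle f,E(I)f\rangle,\qquad \nu_f(\{r\})=\langle f,R[r]f\rangle .$$

This is finitely additive on the algebra generated by Farey arcs and rational points. It is inner regular, because $E\to0$ at endpoints. Hence it extends to a Borel measure on the circle with total mass $\|f\|^2$. Theorem 3 says that $\nu_f$ gives no mass to the irrationals.

Applying (3.3) twice to $X$ gives

$$\langle f,Xf\rangle=\langle f,D[0]f\rangle+\nu_f\big((0,2)\big)+\langle f,(R[2]-D[2])f\rangle .\tag{3.4}$$

### 3.3 A bound on all slopes at once

Define weights $W_0=D_4$, $W_2=R_4-D_4$, and $W_r=R_{j(r)}$ for $0<r<2$. By Appendix A, they are all bounded below by a common positive multiple of $e^{-2\pi bP}$.

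**Lemma 3.** *For $|\mathrm{Im}\,P|,|\mathrm{Im}\,P''|\le b/4$,*

$$\sum_{0\le r\le2}\int d\mu(P')\,W_r(P')\,|K_r(P,P')|^2\le X(P,P^*),\tag{3.5}$$

$$|X(P,P''^*)|^2\le X(P,P^*)\,X(P'',P''^*).\tag{3.6}$$

*Proof.* Let $G_\epsilon(z)=\epsilon^{-1}e^{-\pi z^2/\epsilon^2}$, and define $f_\epsilon\in\mathcal H$ by $f_\epsilon(v)^*=G_\epsilon(v-P)+G_\epsilon(v+P)$. Suppose $g$ is even, holomorphic and exponentially bounded in the strip. Unfolding the integral to $\mathbb R$ and shifting the contour through $P$ gives

$$\int d\mu\, f_\epsilon^*\,g\to\rho_0(P)g(P)\qquad\text{as }\epsilon\to0 .$$

Equation (3.4) implies $\sum_r\langle f_\epsilon,W_r(\hat P_r)f_\epsilon\rangle\le\langle f_\epsilon,Xf_\epsilon\rangle$. Fatou's lemma then gives (3.5) multiplied by $|\rho_0(P)|^2$. This factor vanishes only at $P=0$, where the claim follows from Fatou's lemma again. The same limit, applied to the Cauchy–Schwarz inequality for $X\ge0$, gives (3.6). ∎

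### 3.4 Irrational slopes do not contribute

Take $f\in C_c^\infty(0,\infty)$. We first show that

$$\sum_{r=p/q\in[0,1]}\nu_f\Big(\big(r-\tfrac1{2q^2},\,r\big)\Big)<\infty .\tag{3.7}$$

For each such $r$, choose $\gamma_r$ with $\gamma_r\infty=r$ and $s(r)\equiv-\gamma_r^{-1}\infty\in[0,1)$. The number $s(r)$ determines $r$ mod 1. For real $\theta$,

$$\gamma_r^{-1}\theta=-s(r)+\frac1{q^2(r-\theta)} .$$

So the interval in (3.7) lies in $\gamma_r\cdot(1,\infty)$, which is covered by the arcs $\gamma_r\cdot(n,n+2)$ with $n\ge1$. By (3.4) in the frame $\gamma_rT^n$, the mass of the $n$-th arc is at most

$$\langle f_r,\tau^nX\tau^{-n}f_r\rangle,\qquad f_r=U_{\gamma_r}^{-1}f .$$

Since $X\geq 0$, we may treat its six labellings separately and add the results.

By mirror symmetry, $f_r^*$ is obtained by applying a crossing kernel of slope $s(r)$ to $f^*$. It therefore has a holomorphic continuation $g_r$, and Cauchy–Schwarz gives

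$$|g_r(P)|^2\le C_f\int d\mu(P')\,W_{s(r)}(P')\,|K_{s(r)}(P,P')|^2 .$$

Lemmas 2(b) and 3 then show that on $\mathcal C=\mathcal C_+(b/4)$,

$$\|g(P)\|^2\equiv\sum_r|g_r(P)|^2\lesssim e^{-2\pi Q\,\mathrm{Re}P}.$$

Use the regulator argument to move the two integrals in $\langle f_r,\tau^nX\tau^{-n}f_r\rangle$ onto $\mathcal C$ and its complex conjugate. Then (3.6), Cauchy–Schwarz in $r$ and (2.5) give

$$\sum_r\langle f_r,\tau^nX\tau^{-n}f_r\rangle\le\Big(\int_{\mathcal C}|d\mu(P)|\,\big|e^{i\pi nP^2}\big|\,\|g(P)\|\,X(P,P^*)^{1/2}\Big)^2\le\frac{C}{n^3}.$$

Summing over $n\ge1$ proves (3.7).

Both $\tau$ and complex conjugation preserve $C_c^\infty(0,\infty)$. So (3.7) also holds with $r$ in any bounded interval, and with the intervals $(r,r+\frac1{2q^2})$. Every irrational $\theta$ satisfies $|\theta-p/q|<1/(2q^2)$ for infinitely many $p/q$. By the Borel–Cantelli lemma, the irrationals are $\nu_f$-null.

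Thus $\sum_r\langle f,R[r]f\rangle=\|f\|^2$ for a dense set of $f$. The partial sums of $\sum_r R[r]$ increase and are bounded by $\mathbb 1$, so they converge strongly to $\mathbb 1$. This proves Theorem 3. ∎

## 4 Four-point non-Gaussianities

### 4.1 The sum rule

By Theorem 3, equation (3.4) becomes $X=\sum_{0\le r\le2}W_r(\hat P_r)$. In terms of kernels,

$$X(P,P'')=\sum_{0\le r\le2}\int d\mu(P')\,W_r(P')\,K_r(P,P')K_r(P'',P')^*.\tag{4.1}$$

This holds pointwise for real $P,P''$. Indeed, by (3.5) the map $P\mapsto(K_r(P,\cdot))_r$ is a locally bounded Hilbert-space-valued function with holomorphic components. It is therefore continuous, and so is the right side of (4.1).

Now set $P=P_a$ and $P''=\bar P_a$. We have $K_2(P,P')=e^{2\pi iP^2}K_0(P,P')$ and $\ell_a\in\mathbb Z$. So the terms $r=0$ and $r=2$ combine into a single term with weight $W_0+W_2=R_4$. Lemma 2(c) then gives (1.4). ∎

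### 4.2 Consistency checks

These checks are not used in the proofs.

**A solvable point.** Continue formally to $b=1$ and $P_i=i/4$, that is, $c=25$ and $\Delta_i=15/16$. There the fusion kernel is the sine transform (see [20]), and the $U_\gamma$ form the odd Weil representation. Hence

$$\rho_0(P)\rho_0(P')|K_{p/q}(P,P')|^2=\frac4q\sin^2\frac{2\pi PP'}{q},\qquad R_j(P)=\frac{2}{1+e^{2\pi P}} .$$

There are $2\varphi(q)$ slopes in $[0,2)$ with denominator $q$, where $\varphi$ is Euler's totient. For $\ell_a=0$ the sum rule predicts

$$\sum_{q\ge1}\frac{8\varphi(q)}{q}\int_0^\infty dP'\,\frac{2\sin^2(2\pi PP'/q)}{1+e^{2\pi P'}}=2P\tanh\pi P .\tag{4.2}$$

To verify this, expand the left side in $P$ and use

$$\sum_q\frac{\varphi(q)}{q^{2k+1}}=\frac{\zeta(2k)}{\zeta(2k+1)},\qquad\int_0^\infty\frac{x^{2k}\,dx}{1+e^{2\pi x}}=\frac{(2k)!\,(1-4^{-k})\,\zeta(2k+1)}{(2\pi)^{2k+1}} .$$

The odd zeta values cancel, leaving $\frac4\pi\sum_{k\ge1}(-1)^{k+1}(4^k-1)\zeta(2k)P^{2k}$. This is the Taylor series of $2P\tanh\pi P$.

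**The classical limit.** Put $P=L/4\pi b$ and $P_i=L_i/4\pi b$, and send $b\to0$. Then

$$R_j\to\frac1{L_1}\sum_\pm\log\frac{e^{L_1/2}+e^{(L\pm L_j)/2}}{e^{-L_1/2}+e^{(L\pm L_j)/2}} ,$$

and (1.5) becomes Mirzakhani's identity for the four-holed sphere [13].

**The quantum volume.** Mirzakhani obtains the volume of moduli space from the first moment of her summand. Here (3.1) gives

$$\sum_{j=2}^4\int_0^\infty2P\,R_j(P)\,dP=\sum_{j=2}^4\big(P_j^2+\mathrm{Var}\,\xi\big)=\frac{c-13}{24}+\sum_{i=1}^4P_i^2 .$$

This is the quantum volume $\mathsf V^{(b)}_{0,4}$ of [16].

### 4.3 Convergence at fixed weights

Lemma 3 controls an integral over $P'$. To get a pointwise bound we use it in both variables and interpolate, as in Bochner's tube theorem.

**Lemma 4.** *For $u,P'\ge0$ and $0\le\sigma\le b/8$,*

$$\sum_{0\le r\le2}|K_r(u+i\sigma,P')|^2\lesssim e^{-2\pi Qu-2\pi P'/b}.$$

*Proof.* For each $r$, choose $\gamma$ with $\gamma\infty=r$ and $\gamma^{-1}\infty\in[0,1)$, and let $\tilde K_r$ be the kernel of $U_\gamma$. It has the same modulus as $K_r$ when $P'$ is real. Its adjoint is a crossing kernel of slope $\gamma^{-1}\infty$, and each such slope occurs at most three times. So Lemma 3 applies to $\tilde K_r$ in either variable.

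Fix $u_0,u_0'\ge0$ and a finite set $\Lambda$ of slopes. Define the vector-valued function

$$G(P,P')=PP'\,e^{-(P-u_0)^2-(P'-u_0')^2}\,\big(\tilde K_r(P,P')\big)_{r\in\Lambda}.$$

Let $A(\sigma,\sigma')$ be its $L^2$ norm on the plane $\mathrm{Im}\,P=\sigma$, $\mathrm{Im}\,P'=\sigma'$. For real $P'$,

$$\rho_0(P')e^{-2\pi b|P'|}\ge C\,\frac{P'^2}{1+P'^2}\,e^{2\pi|P'|/b}.$$

Hence Lemmas 2(b) and 3 give, for $|\sigma|\le b/4$ and with constants independent of $\Lambda$,

$$A(\sigma,0)\lesssim e^{-\pi(Q-6\sigma_-)u_0-\pi u_0'/b},\qquad A(0,\pm b/4)\le Ce^{C(u_0+u_0')}.$$

By Plancherel's theorem, $A$ is the $L^2$ norm of the Fourier transform of $G$ multiplied by an exponential weight linear in $(\sigma,\sigma')$. Hölder's inequality then shows that $\log A$ is convex.

Let $(\sigma,\sigma')$ lie within a small distance $\delta$ of $[0,b/8]\times\{0\}$. Write it as a convex combination of $(\sigma/(1-\vartheta),0)$ and $(0,\pm b/4)$, with weight $\vartheta=4|\sigma'|/b$ on the second point. This gives

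$$A(\sigma,\sigma')\lesssim e^{-\pi Qu_0-\pi u_0'/b+C\delta(u_0+u_0')}.$$

Now apply the mean value inequality to $\sum_{\Lambda}|\tilde K_r|^2$ around the point $(u_0+i\sigma,u_0')$. In each variable, use a disc or annulus of radius at most $\delta$ that stays a distance $\delta/4$ from the origin. This turns the $L^2$ bound into a pointwise one. Since $\delta$ and $\Lambda$ are arbitrary, the lemma follows. ∎

Setting $\sigma=0$ proves Theorem 2(a). The prefactor in (2.3) depends on $r$ only through $j(r)$. So Cauchy–Schwarz between left- and right-movers shows that the sum of $Z_{\rm grav}$ converges absolutely for any spins. Phases and bounded symmetry factors do not affect this conclusion.

## 5 Corrections to the variance and the two-point non-Gaussianity

The identity block is not normalisable, and its momentum $iQ/2$ lies far outside the strip of Lemma 4. The heights (2.7) bridge this gap, because they descend from $Q/2$ into that strip in a number of steps that does not depend on the slope. Fix $m_0$ with

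$$\frac{Q}{2(m_0+1)}<\frac b8 ,$$

and split the slopes $r=[0;n_1,\dots,n_m]$ according to their length $m$.

### 5.1 Short continued fractions

Let $2\le m<m_0$. The heights (2.7) have $\sigma_m=\frac{Q}{2(m+1)}+m\delta\le\frac Q6+m\delta$. For $m=1$ we have $q=|n_1|\ge3$, and we can take $\sigma_1=\frac Q6+\delta$ instead. Since $\delta$ is arbitrarily small, Lemma 1 and (2.5) give in both cases

$$|Z_r(P_a)|\lesssim e^{-2\pi QP_a/3}\prod_{i=1}^m|n_i|^{-3/2},\tag{5.1}$$

with constants independent of the $n_i$. The squares are summable over the $n_i$, and there are finitely many values of $m$.

### 5.2 Long continued fractions

Let $m\ge m_0$, and consider the tail $r_{m_0}$, which has modulus at least 2. Suppose it is positive; the other case is its mirror image. Write

$$r_{m_0}=n+r',\qquad n\ge2,\quad 0\le r'<1 .$$

The data $(n_1,\dots,n_{m_0-1},n,r')$ determine $r$. Doing the integrals over $w_i$ with $i>m_0$ in (2.4) gives, up to an overall phase,

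$$Z_r(P_a)=\int\Big[\prod_{i<m_0}d\mu(w_i)\,e^{i\pi n_iw_i^2}F(w_i,w_{i+1})\Big]\,d\mu(w_{m_0})\,e^{i\pi nw_{m_0}^2}\,K_{r'}(w_{m_0},P_a).\tag{5.2}$$

The labels on the kernels in this formula do not depend on $r'$.

Regulate these $m_0$ integrals and move them to the heights (2.7) for length $m_0$, with $\sigma_0=Q/2$ and $\sigma_{m_0+1}=0$. For small $\delta$ we have $\sigma_{m_0}\le b/8$, so Lemma 4 applies to $K_{r'}$. Its bound decays like $e^{-\pi Q\,\mathrm{Re}\,w_{m_0}}$, exactly as a single $6j$-symbol with real second argument would. Hence (2.6) holds, and the regulator can be removed.

Minkowski's inequality in $r'$, followed by (2.5) in each variable, gives

$$\Big(\sum_{0\le r'<1}|Z_r(P_a)|^2\Big)^{1/2}\lesssim e^{-\pi P_a/b}\;n^{-3/2}\prod_{i<m_0}|n_i|^{-3/2}.\tag{5.3}$$

The square is summable over $n_1,\dots,n_{m_0-1}$ and $n$. Together with (5.1), this proves Theorem 1. Cauchy–Schwarz between left- and right-movers then gives (1.2). ∎

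Knots also contribute to the pillow contraction in [5], through wormholes in which two further worldlines are unknotted. Fusing those two lines writes the amplitude as $\int d\mu(w)\,\Phi(w)Z_r(w)$, where $\Phi$ is a product of two $6j$-symbols independent of $r$. Lemma 1 gives $\rho_0|\Phi|\lesssim1$. By (1.1) and Minkowski's inequality, these amplitudes are also square-summable over all two-bridge knots.

## 6 Discussion

We have shown that the sum over two-bridge fragmentations needs no regularisation at any $c\ge25$. It leaves the Gaussian formula for the variance intact when one operator is heavy, and it obeys the exact constraint (1.4). Several questions remain open.

- **Non-rational tangles.** Our results cover the handlebody part of the sum and the knotted pillow family above. They do not cover the general non-handlebodies generated in [6], or the examples of [5] in which a Wilson line spans two crossings. We make no claim about the full sum over topologies.

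- **A sum rule for the variance.** Equation (1.4) is proved for states above threshold. It cannot be continued term by term to the identity, where the growth of the kernels overcomes the decay of $R_j$. For the variance we have proved convergence and a bound, but no closed form.

- **The rate of suppression.** For $c\ge28$ the exponent in (1.1) is $\lambda=2Q/3$, the same as our bound for the trefoil alone. We expect this value to hold down to $c=25$. Our constants are not uniform in $c$ or in the external momenta.

- **Higher genus.** A version of (1.5) on general surfaces could explain the full recursion of [16] at the level of operators. It could also control the sum over higher-genus handlebodies.

## A Special functions and the crossing kernel

Let $S_b$ be the double sine function and $\mathsf s(x)=S_b(\frac Q2+ix)$. For $|\mathrm{Im}\,x|<Q/2$,

$$\log\mathsf s(x)=i\int_0^\infty\frac{dt}{t}\Big(\frac xt-\frac{\sin2xt}{2\sinh bt\,\sinh(t/b)}\Big).\tag{A.1}$$

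We use the following standard facts [19].

- The poles of $S_b(z)$ lie at $z\in-b\mathbb N_0-b^{-1}\mathbb N_0$, and $S_b(z)\sim1/(2\pi z)$ near $z=0$.
- $S_b(2iP)S_b(-2iP)=\sqrt2/\rho_0(P)$.
- In a vertical strip and away from poles, $|S_b(z)|\le Ce^{\pi(\mathrm{Re}\,z-Q/2)|\mathrm{Im}\,z|}$.
- $\mathsf s(x)\mathsf s(-x)=1$.

A sign $\pm$ inside $S_b$ or $\mathsf s$ denotes a product over both signs, except in (B.2). Define

$$\psi_P(x)=2^{-1/4}S_b(-ix\pm iP),\qquad \chi_{jk}(P)=\Big[\frac{\mathsf s(P_k\pm P_l\pm P)}{\mathsf s(P_j\pm P_1\pm P)}\Big]^{1/2},$$

$$\mathsf m(x)=\mathsf s(x\pm P_1)\,\mathsf s(x-P_j-P_k\pm P_l),$$

where the square root is taken using (A.1). The Ponsot–Teschner formula [17] in the Racah–Wigner normalisation is

$$F_{jk}(P,P')=\chi_{jk}(P)\,\chi_{kj}(P')\int dx\;\psi_P(x-P_j)\,\mathsf m(x)\,\psi_{P'}(x-P_k).\tag{A.2}$$

The contour passes above the poles of the two $\psi$'s and below those of $\mathsf m$. To obtain this form from the fusion kernel $\mathbb F$ as written in [21], divide by $\rho_0(P)\sqrt{C_{1jP}C_{klP}/(C_{1kP'}C_{jlP'})}$, shift the integration variable, and use evenness to flip the signs of $P_j$ and $P_k$.

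The functions $\psi_P(x+i0)$ are Kashaev's wavefunctions [22]. By the eigenfunction expansion theorem [23, Theorem 1], they form the kernel of a unitary map $L^2(\mathbb R,dx)\to\mathcal H$. Hence

$$V_{jk}(P,x)=\chi_{jk}(P)\,\psi_P(x-P_j+i0)\tag{A.3}$$

is also unitary. The relation between these wavefunctions and the fusion kernel is discussed in [24].

The random variable $\xi$ has characteristic function

$$\phi(t)=\mathbb E\,e^{2it\xi}=\frac{t^2}{\sinh bt\,\sinh(t/b)}\,\frac{\sin2P_1t}{2P_1t}.\tag{A.4}$$

Fourier inversion gives

$$\tfrac12-h(x)=\frac1\pi\int_0^\infty\frac{dt}t\,\phi(t)\sin2xt .\tag{A.5}$$

This yields (3.1) and $h(x)+h(-x)=1$. Differentiating (A.1) and comparing with (A.5),

$$\nabla\log\mathsf s(x\pm P_1)=\tfrac12-h(x),\qquad\nabla\log\chi_{jk}=-\tfrac12B_j .\tag{A.6}$$

The function $\phi$ is holomorphic for $|\mathrm{Im}\,t|<\pi b$ and decays like $e^{-Q|\mathrm{Re}\,t|}$ up to a polynomial. Shift the contour in $-h'(x)=\frac1\pi\int_{\mathbb R}\phi(t)e^{2ixt}dt$. This shows that $h$ is holomorphic and bounded for $|\mathrm{Im}\,x|\le b/2$, and that $|h(x)|\lesssim e^{-2\pi b\,\mathrm{Re}\,x}$ there.

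For a lower bound at real $x$, the last two summands of $\xi$ have a positive sum with probability $\frac12$. Hence $h(x)\ge\frac12(1+e^{2\pi bx})^{-1}$.

## B Estimates on the kernels

For $P=u+i\sigma$ with $u\ge0$, and away from poles, the bound on $S_b$ gives

$$|\psi_P(x+iy)|\le C\exp\big[-\pi(Q-2y)\max(|x|,u)+2\pi\sigma\,\mathrm{sgn}(x)\min(|x|,u)\big].\tag{B.1}$$

Also $|\mathsf m(x+iy)|\le Ce^{-4\pi y|x|}$. The functions $\chi_{jk}^{\pm1}$ are even, holomorphic and bounded on closed substrips of $|\mathrm{Im}\,P|<Q/2$.

### B.1 Proof of Lemma 1

The poles of $\mathsf m$ have $\mathrm{Im}\,x\ge Q/2$, so the contour in (A.2) is never pinched. This gives holomorphy, and evenness is manifest.

By symmetry we may assume $u\le u'$. Take the contour along the real axis, with detours of bounded width. These have height $|\sigma|+\epsilon$ near $x=P_j\pm u$ and height $|\sigma'|+\epsilon$ near $x=P_k\pm u'$. At a point of the contour with $|\mathrm{Re}\,x|=t$ and height $y$, the integrand is at most

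$$C\exp\Big[\pi\mathcal E(t)+2\pi y\big((u-t)_++(u'-t)_+\big)\Big],$$

where

$$\mathcal E(t)=-Q\max(t,u)-Q\max(t,u')+2|\sigma|\min(t,u)+2|\sigma'|\min(t,u') .$$

Since $2|\sigma'|<Q$, the function $\mathcal E$ is largest at $t=u$, where it equals $-Q(u+u')+2(|\sigma|+|\sigma'|)u$. It has slope $-2Q$ for $t>u'$.

The term proportional to $y$ vanishes off the detours. It is $O(1)$ on the detours near $t=u'$, and at most $2\pi(|\sigma|+\epsilon)(u'-u)+O(1)$ on those near $t=u$. Adding the two terms and integrating gives the claim. ∎

### B.2 Proof of Lemma 2

From (A.3),

$$N_{jk}(P,P')=\frac{\chi_{jk}(P)}{\chi_{jk}(P')}\,\mathsf n(P,P'),\qquad \mathsf n(P,P')=\int dx\,\psi_P(x+i0)\,h(x+P_j)\,\psi_{P'}(-x+i0).$$

Lowering the contour to $\mathrm{Im}\,x=-b/2$ crosses only the poles at $x=\pm P$. Therefore

$$\begin{aligned}\mathsf n(P,P')={}&\frac1{\sqrt2}\sum_{\eta=\pm1} h(P_j+\eta P)\,S_b(-2i\eta P)\,S_b(0^++i\eta P+iP')\,S_b(0^++i\eta P-iP')\\&+\int_{\mathbb R-ib/2}dx\,\psi_P(x)\,h(x+P_j)\,\psi_{P'}(-x).\end{aligned}\tag{B.2}$$

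For $P,P'>0$ the only singularity is on the diagonal, where

$$N_{jk}(P,P')=\frac{1}{2\pi\rho_0(P)}\Big[\frac{h(P_j+P)}{0^++i(P-P')}+\frac{h(P_j-P)}{0^+-i(P-P')}\Big]+\text{smooth}.\tag{B.3}$$

**(a)** Conjugation by $\tau^n$ multiplies the kernel by $e^{i\pi nv}$, where $v=P^2-P'^2$. As $n\to+\infty$, in the sense of distributions,

$$\frac{e^{i\pi nv}}{0^++iv}\to2\pi\delta(v),\qquad\frac{e^{i\pi nv}}{0^+-iv}\to0 .$$

The smooth part also tends to zero. On test functions in $C_c^\infty(0,\infty)$ the limit is therefore multiplication by $h(P_j+P)=D_j(P)$. The operators are uniformly bounded, so they converge weakly.

**(b)** We have

$$X(P,P')=\big(1-e^{2\pi i(P^2-P'^2)}\big)N_{24}(P,P').\tag{B.4}$$

For $|\mathrm{Im}\,P|,|\mathrm{Im}\,P'|<b/2$, the integral in (B.2) is holomorphic. The poles at $P=0$ cancel between the two residue terms, and the poles at $P=\pm P'$ are cancelled by the prefactor in (B.4). Evenness is manifest, and exponential growth follows from the bound on $S_b$.

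Now put $P'=P^*$ with $|\sigma|\le b/4$. By continuity we may assume $u\ge1$. We bound the three ingredients in turn.

- The prefactor is $1-e^{-8\pi u\sigma}$, whose modulus is at most $8\pi u|\sigma|e^{8\pi\sigma_-u}$.
- The residue terms are at most $C|\sigma|^{-1}|h(P_2+\eta P)|\,e^{-2\pi Qu+4\pi\eta\sigma u}$.
- By (B.1), the integrand in (B.2) at real part $x$ is at most $C\,|h|\exp[-2\pi Q\max(|x|,u)+4\pi\sigma\,\mathrm{sgn}(x)\min(|x|,u)]$.

For $\sigma\geq 0$, every growing factor is accompanied by the decay of $h$. That decay dominates, because $4\pi\sigma<2\pi b$. For $\sigma<0$, the last two items cost at most $e^{4\pi\sigma_-u}$. Multiplying by the prefactor gives the stated bound.

**(c)** If $P\ne P'$ and $P^2-P'^2\in\mathbb Z$, the prefactor in (B.4) vanishes and $N_{24}$ is finite, so $X=0$. As $P'\to P$, the prefactor behaves as $-4\pi iP(P-P')$. Then (B.3) gives

$$X(P,P)=\frac{2P}{\rho_0(P)}\big[h(P_2-P)-h(P_2+P)\big]=\frac{2P\,\big(1-R_2(P)\big)}{\rho_0(P)} .\qquad∎$$
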